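\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\kk{\Bbbk}
\newcommand\fb{\mathfrak{b}}
\newcommand\m{\mathsf{m}}
\newcommand\wm{\widetilde{\m}}
\newcommand\wS{\widetilde{S}}
\newcommand\wI{\widetilde{I}}
\newcommand\wP{\widetilde{P}}
\newcommand\sq{\mathsf{sq}}
\newcommand\eps{\varepsilon}
\newcommand\bpol{\operatorname{\mathsf{b-pol}}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\ang[1]{\langle #1\rangle}

\title[Boxes and the Eliahou-Kervaire type resolution]
{Boxes, prefixes and the Eliahou-Kervaire type resolution of
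alternative polarizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Okazaki and Yanagawa describing the
minimal free resolution of the alternative polarization $\bpol(I)$ of a Borel
fixed ideal $I$. Their differential is the usual differential of a tensor
product of truncated Koszul complexes, followed by a map which discards the
last factors. It therefore squares to zero for a formal reason. We also show
that $\bpol(I)$ is rigid, which identifies the resolution with that of Batzies
and Welker without enumerating gradient paths.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field and $S:=\kk[x_1,\ldots,x_n]$. A monomial ideal
$I\subset S$ is called {\it Borel fixed} (or {\it strongly stable}) if it
contains $(x_j/x_i)\cdot\m$ whenever $\m\in I$ is a monomial divisible by $x_i$
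and $j<i$. We fix such an ideal with $0\ne I\ne S$, write $G(I)$ for its minimal
monomial generating set, and choose $d$ with $\deg\m\le d$ for all $\m\in G(I)$.
Put $\wS:=\kk[\,x_{i,j}\mid 1\le i\le n,\ 1\le j\le d\,]$. To a monomial
\begin{equation}\label{word}
\m=x_{\alpha_1}\cdots x_{\alpha_e},\qquad \alpha_1\le\cdots\le\alpha_e,
\quad e\le d,
\end{equation}
we attach $\wm=\bpol(\m):=x_{\alpha_1,1}\cdots x_{\alpha_e,e}\in\wS$. The ideal
$$\wI=\bpol(I):=(\,\wm\mid \m\in G(I)\,)\subset\wS$$
is the {\it alternative polarization} of $I$ (\cite{NR,Y}). It specializes both
to $I$ and to the squarefree ideal $I^\sq$ of shifting theory (\cite{AHH}).

For $I$ generated in one degree, Nagel and Reiner \cite{NR} resolved $\wI$ by
their {\it complex of boxes}, whose cells are products of simplices. Other
treatments of this case are in \cite{DFN,DM}. For arbitrary $I$, Okazaki and
Yanagawa \cite{OY} wrote down a complex $\wP_\bullet$ modeled on the resolution
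of Eliahou and Kervaire \cite{EK}. Their main theorem, \cite[Theorem~2.6]{OY},
states that $\wP_\bullet$ is a minimal free resolution of $\wS/\wI$. The general
formula of Herzog and Takayama \cite{HT} does not cover it
(\cite[Remark~3.6]{OY}).

The two proofs in \cite{OY} are the only ones we know for arbitrary $I$. The
first checks $\partial\circ\partial=0$ by a case-by-case cancellation, based on
commutation rules for the operators occurring in $\partial$, and then recognizes
$\wP_\bullet$ as an iterated mapping cone. The second determines the gradient
paths of a Morse matching of Batzies and Welker \cite{BW}.

The present proof uses boxes of all lengths at once. They span a complex
$(L,\delta)$ inside a direct sum of tensor products of truncated Koszul
complexes. Let $\pi$ cut a box at the first place where its largest vertex
enters $I$. We show that
$$\partial=\pi\delta\qquad\text{and}\qquad\pi\delta\pi=\pi\delta,$$
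so that $\partial\partial=\pi\delta\delta=0$. No commutation rules are needed,
and the signs are those of the tensor product.

The new ingredient is the map $\pi$. The boxes come from \cite{NR}, and the
reading of the basis of $\wP_\bullet$ column by column comes from the diagrams
in \cite[\S4]{OY}. For exactness we use the familiar filtration with Koszul
quotients (\cite{HT,PS}, \cite[\S3]{OY}). Of the combinatorics accompanying it
in \cite{OY}, we keep only the comparison of two generators at their first
difference.

In \S2 we define $\wP_\bullet$ and state the theorem. In \S3 we prove it, using
nothing beyond the exactness of Koszul complexes on variables. The remaining
sections are not needed for this. In \S4 we recover the resolutions of $I$ and
$I^\sq$, and the fact that $\wI$ is a polarization. In \S5 we observe that $\wI$
is rigid in the sense of \cite{CM}. It follows that {\it every} minimal
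Batzies-Welker type resolution of $\wI$ is $\wP_{\ge1}$, up to the orientation
of the cells.

\section{The Eliahou-Kervaire type resolution in terms of words}

We identify the monomial \eqref{word} with the weakly increasing word
$\alpha_1\cdots\alpha_e$, and set $\alpha_0:=1$. The Borel property says:
\begin{equation}\label{lower}
\text{lowering letters of a word in $I$ gives a word in $I$.}
\end{equation}

\begin{lem}[{\cite[Lemma~1.1]{EK}}]\label{prefix}
Every word $\m\in I$ has exactly one prefix belonging to $G(I)$. We denote it
by $g(\m)$.
\end{lem}

\begin{proof}
Let $\m'\in I$ be a divisor of $\m$ of least degree. The prefix of $\m$ of the
same length is letterwise at most $\m'$. So it lies in $I$ by \eqref{lower}, and
in $G(I)$ by the minimality of its degree. It is unique because, of any two
prefixes, one divides the other.
\end{proof}

\begin{dfn}\label{adm}
For a word $\m=\alpha_1\cdots\alpha_e$, set
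$$W(\m):=\{\,(i,j)\mid 1\le j\le e,\ \alpha_{j-1}\le i<\alpha_j\,\}.$$
We call $i$ the {\it row} and $j$ the {\it column} of $(i,j)$. A pair $(F,\m)$
is {\it admissible} if $\m\in G(I)$ and $F\subset W(\m)$.
\end{dfn}

Each $i$ with $1\le i<\alpha_e$ is the row of exactly one element of $W(\m)$,
whose column is $1+\#\{\,l\ge1\mid\alpha_l\le i\,\}$. Thus
Definition~\ref{adm} is \cite[Definition~2.1]{OY}, where the pair is written
$(\widetilde F,\wm)$. We always list $F=\{(i_1,j_1),\ldots,(i_q,j_q)\}$ with
$i_1<\cdots<i_q$, so that $j_1\le\cdots\le j_q$, and put
$F_r:=F\setminus\{(i_r,j_r)\}$.

For $\m\in G(I)$ and $(i,j)\in W(\m)$, let $\fb_i(\m)\in I$ be the word obtained
by replacing the $j$-th letter of $\m$, which is the first one exceeding $i$,
by $i$. Set $\m_{\ang i}:=g(\fb_i(\m))$ and $\wm_{\ang i}:=\bpol(\m_{\ang i})$.
Then
\begin{equation}\label{coeff}
\frac{x_{i,j}\,\wm}{\wm_{\ang i}}
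=x_{\alpha_j,j}\cdot\frac{\bpol(\fb_i(\m))}{\wm_{\ang i}}
\end{equation}
is a monomial of positive degree. For an admissible pair $(F,\m)$, put
$$B(F,\m):=\{\,r\mid F_r\subset W(\m_{\ang{i_r}})\,\},\qquad
x(F,\m):=\wm\cdot\prod_{(i,j)\in F}x_{i,j}.$$

Let $\wP_0:=\wS$. For $q\ge0$, let $\wP_{q+1}$ be the free $\wS$-module with a
basis element $e(F,\m)$, of the same $\ZZ^{n\times d}$-degree as $x(F,\m)$, for
each admissible pair with $\#F=q$. Define $\partial e(\emptyset,\m):=\wm$ and,
for $q\ge1$,
\begin{equation}\label{diff}
\begin{split}
\partial e(F,\m):={}&\sum_{r=1}^q(-1)^r x_{i_r,j_r}\,e(F_r,\m)\\
&-\sum_{r\in B(F,\m)}(-1)^r\,\frac{x_{i_r,j_r}\,\wm}{\wm_{\ang{i_r}}}\,
e(F_r,\m_{\ang{i_r}}).
\end{split}
\end{equation}

\begin{thm}[{Okazaki-Yanagawa, \cite[Theorem~2.6]{OY}}]\label{main}
For every Borel fixed ideal $I$, the sequence $(\wP_\bullet,\partial)$ is a
$\ZZ^{n\times d}$-graded minimal free resolution of $\wS/\wI$ over $\wS$.
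\end{thm}

\section{The proof of Theorem~\ref{main}}

For $1\le j\le d$, let $K_j$ be the free $\wS$-module on the nonempty subsets of
$\{1,\ldots,n\}$, where $A=\{c_1<\cdots<c_k\}$ has homological degree $k-1$.
Set $\delta(\{c\}):=0$ and $\eps(\{c\}):=x_{c,j}$, and for $k\ge2$ set
$$\delta(A):=\sum_{t=1}^k(-1)^t x_{c_t,j}\cdot(A\setminus\{c_t\}),\qquad
\eps(A):=0.$$
Up to sign, $K_j\xrightarrow{\eps}\wS$ is the Koszul complex on
$x_{1,j},\ldots,x_{n,j}$. Extend $\delta$ and $\eps$ to tensor products over
$\wS$ by the usual rules
$$\delta(C\otimes D)=\delta C\otimes D+(-1)^{|C|}\,C\otimes\delta D,\qquad
\eps(C\otimes D)=\eps(C)\,\eps(D),$$
where $|C|$ is the homological degree. We have $\delta\delta=0$ and
$\eps\delta=0$.

A {\it box} is a basis element $C_1\otimes\cdots\otimes C_e$ of
$K_1\otimes\cdots\otimes K_e$, where $1\le e\le d$, such that
$\max C_j\le\min C_{j+1}$ for all $j<e$. Its {\it top} is the word
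$(\max C_1)\cdots(\max C_e)$. Let
$$P\ \subset\ L\ \subset\ \bigoplus_{e=1}^d K_1\otimes\cdots\otimes K_e$$
be the submodules spanned by the boxes with top in $G(I)$ and in $I$,
respectively. Deleting an element from a factor with at least two elements gives
another box, and can only lower the top. So $\delta L\subset L$ by
\eqref{lower}.

By Lemma~\ref{prefix}, each box in $L$ is uniquely of the form $C\otimes D$ with
$C$ a box in $P$. Here $D$ may be the empty product, for which $\eps(D)=1$ and
$\delta D=0$. Define an $\wS$-linear map
$$\pi:L\longrightarrow P,\qquad \pi(C\otimes D):=\eps(D)\,C.$$

\begin{lem}\label{key}
We have $\eps\pi=\eps$ and $\pi\delta\pi=\pi\delta$ on $L$.
\end{lem}

\begin{proof}
The first identity holds because $\eps$ is multiplicative. For the same reason,
$\pi(C'\otimes D)=\eps(D)\,\pi(C')$ for every box $C'\otimes D$ with $C'\in L$,
since $C'\otimes D$ and $C'$ are cut at the same place. Now let $C\otimes D$ be
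a box with $C\in P$. As $\delta C\in L$ and $\eps\delta=0$, we get
$$\pi\delta(C\otimes D)=\eps(D)\,\pi\delta(C)\pm\eps(\delta D)\,C
=\pi\delta(\eps(D)\,C)=\pi\delta\pi(C\otimes D).\qedhere$$
\end{proof}

The boxes with a given top $\m=\alpha_1\cdots\alpha_e$ correspond bijectively to
the subsets $F\subset W(\m)$, by
$$[F,\m]:=C_1\otimes\cdots\otimes C_e,\qquad
C_j:=\{\,i\mid (i,j)\in F\,\}\cup\{\alpha_j\}.$$
The homological degree of $[F,\m]$ is $\#F$. We identify $P_q$ with $\wP_{q+1}$
by $[F,\m]=e(F,\m)$. Then $\partial:\wP_1\to\wP_0$ becomes $\eps:P_0\to\wS$.

\begin{lem}\label{dictionary}
We have $\partial=\pi\delta$ on $P_q$ for all $q\ge1$.
\end{lem}

\begin{proof}
Let $(F,\m)$ be admissible. Call $r$ {\it last} if $r=q$ or $j_r<j_{r+1}$.
Suppose that the $j$-th factor of $[F,\m]$ is $\{i_{p+1}<\cdots<i_s<\alpha_j\}$
with $s>p$, so that $s$ is last. The preceding factors have total homological
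degree $p$. Hence $\delta$ deletes $i_r$ with sign $(-1)^p(-1)^{r-p}=(-1)^r$,
leaving $[F_r,\m]$, and deletes $\alpha_j$ with sign $(-1)^{s+1}$, leaving
$[F_s,\fb_{i_s}(\m)]$. Therefore
$$\delta[F,\m]=\sum_{r=1}^q(-1)^r x_{i_r,j_r}[F_r,\m]
-\sum_{r\ \mathrm{last}}(-1)^r x_{\alpha_{j_r},j_r}[F_r,\fb_{i_r}(\m)].$$
The map $\pi$ fixes the first sum. It cuts $[F_r,\fb_{i_r}(\m)]$ after the
prefix $\m_{\ang{i_r}}$, and the result is nonzero exactly when all discarded
factors are singletons, that is, when $F_r\subset W(\m_{\ang{i_r}})$. In that
case it equals
$$\frac{\bpol(\fb_{i_r}(\m))}{\wm_{\ang{i_r}}}\,[F_r,\m_{\ang{i_r}}].$$
By \eqref{coeff}, we obtain \eqref{diff} once we know that every
$r\in B(F,\m)$ is last. For such $r$ we have
$F_r\subset W(\m_{\ang{i_r}})\subset W(\fb_{i_r}(\m))$, and the elements of
$W(\fb_{i_r}(\m))$ in column $j_r$ have rows less than $i_r$. So $r$ is last.
\end{proof}

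\begin{proof}[The proof of Theorem~\ref{main}]
By the two lemmas, $(\pi\delta)(\pi\delta)=\pi\delta\delta=0$ and
$\eps\pi\delta=\eps\delta=0$, so $\wP_\bullet$ is a complex. The map $\partial$
is homogeneous, its entries have no constant term, and $\eps(P_0)=\wI$. It
remains to show that $H_q(P)=0$ for $q>0$ and that $\eps$ is injective on
$H_0(P)$, where $P$ carries the differential $\pi\delta$.

Order words as in a dictionary. The word $\m_{\ang i}$ is a prefix of
$\fb_i(\m)$, which precedes $\m$, so $\m_{\ang i}$ precedes $\m$. Hence adding
the generators $\m\in G(I)$ one at a time in this order filters $P$ by
subcomplexes. In the quotient belonging to $\m$, only the first sum of
\eqref{diff} survives. This quotient is, up to sign, the Koszul complex on the
variables $x_{i,j}$ with $(i,j)\in W(\m)$. By the long exact sequences,
$H_q(P)=0$ for $q>0$, and $H_0(P)$ is spanned over $\kk$ by the classes of the
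elements
$$u\cdot e(\emptyset,\m),\qquad
\text{$\m\in G(I)$, \ $u$ a monomial in the $x_{i,j}$ with
$(i,j)\notin W(\m)$.}$$

It suffices to show that their images $u\,\wm$ are distinct. Suppose that
$u\,\wm=u'\,\wm'$ with $\m\ne\m'$. Neither of $\m=\alpha_1\alpha_2\cdots$ and
$\m'=\alpha'_1\alpha'_2\cdots$ is a prefix of the other, so they first differ at
some position $j$, say $\alpha'_j<\alpha_j$. Since
$\alpha_{j-1}=\alpha'_{j-1}\le\alpha'_j$, we have $(\alpha'_j,j)\in W(\m)$. But
$x_{\alpha'_j,j}$ divides $\wm'$ and not $\wm$, so it divides $u$. This is a
contradiction.
\end{proof}

\begin{exmp}
Let $I=(x_1,x_2^2,x_2x_3)$, so that $G(I)$ consists of the words $1,22,23$. Take
$\m=23$ and $F=W(\m)=\{(1,1),(2,2)\}$. In short notation, $[F,\m]$ is the square
$(12|23):=\{1,2\}\otimes\{2,3\}$, and
$$\delta(12|23)=-x_{1,1}(2|23)+x_{2,1}(1|23)+x_{2,2}(12|3)-x_{3,2}(12|2).$$
Since $x_1\in I$, the map $\pi$ kills $(1|23)$ and sends $(1|c)$ to
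$x_{c,2}\cdot(1)$ for $c=2,3$. The other three terms form $\partial e(F,\m)$.
Thus $\pi$ contracts one edge, and turns the square into a triangle.
\end{exmp}

\section{Applications and Remarks}

Let $0=a_0\le a_1\le\cdots\le a_{d-1}$ be integers, and
$T:=\kk[x_1,\ldots,x_N]$ with $N\ge n+a_{d-1}$. Define $\phi:\wS\to T$ by
$\phi(x_{i,j}):=x_{i+a_{j-1}}$. The ideal $\phi(\wI)T$ is the ideal
$I^{\gamma(a)}$ of Murai \cite{Mu}. The choice $a_j=0$, $N=n$ gives $I$, and the
choice $a_j=j$ gives $I^\sq$. The next result is deduced in \cite[\S4]{OY} from
theorems on regular sequences. It also follows directly from the proof above.

\begin{cor}\label{special}
The complex $\wP_\bullet\otimes_{\wS}T$ is a minimal free resolution of
$T/I^{\gamma(a)}$.
\end{cor}

\begin{proof}
We repeat the proof of Theorem~\ref{main} over $T$. Two points must be checked.
First, the variables $\phi(x_{i,j})$ with $(i,j)\in W(\m)$ are distinct, because
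$j$ weakly increases with $i$. So the quotients of the filtration are again
Koszul complexes on distinct variables.

Second, in the last paragraph, $y:=\phi(x_{\alpha'_j,j})$ has a larger exponent
in $\phi(\wm')$ than in $\phi(\wm)$. Indeed, the first $j-1$ factors of these
monomials agree, and the $j$-th factor of $\phi(\wm')$ is $y$, while
$\alpha_l+a_{l-1}>\alpha'_j+a_{j-1}$ for $l\ge j$. So
$u\,\phi(\wm)=u'\,\phi(\wm')$ again forces $y$ to divide $u$.
\end{proof}

\begin{cor}[{\cite[Theorem~3.4]{Y}}]
The ideal $\wI$ is a polarization of $I$. That is,
$\Theta:=\{\,x_{i,1}-x_{i,j}\mid 1\le i\le n,\ 2\le j\le d\,\}$ is a regular
sequence on $\wS/\wI$, with quotient $S/I$.
\end{cor}

\begin{proof}
The Koszul complex on $\Theta$ resolves $\wS/(\Theta)\cong S$. So
Corollary~\ref{special} gives
$H_1(\Theta;\wS/\wI)\cong\Tor_1^{\wS}(\wS/\wI,S)=0$. A sequence of forms of
positive degree with vanishing first Koszul homology on a nonzero finitely
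generated graded module is regular on it (\cite[\S1.6]{BH}).
\end{proof}

\begin{rem}
If $I$ is generated in one degree, then $\delta P\subset P$, and so
$\pi\delta=\delta$ on $P$. In this case $P$ is, by its definition, the labeled
chain complex of the complex of boxes of \cite{NR}. This is
\cite[Proposition~4.9]{OY}.
\end{rem}

\section{Relation to Batzies-Welker theory}

The next lemma says that $\wI$ is a {\it rigid} monomial ideal. This notion, and
the fact that the minimal resolution of a rigid ideal is unique up to rescaling
the basis, are due to Miller and Peeva. See Clark and Mapes \cite[\S1]{CM}.

\begin{lem}\label{rigid}
Let $(F,\m)$ and $(F',\m')$ be admissible pairs with $\#F=\#F'$. If $x(F,\m)$
divides $x(F',\m')$, then $(F,\m)=(F',\m')$.
\end{lem}

\begin{proof}
Let $C_1\otimes\cdots\otimes C_e$ and $C'_1\otimes\cdots\otimes C'_{e'}$ be the
two boxes. The divisibility means that $e\le e'$ and $C_j\subset C'_j$ for
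$j\le e$. Since $\sum(\#C_j-1)=\sum(\#C'_j-1)$, we have $C_j=C'_j$ for $j\le e$.
So $\m$ is a prefix of $\m'$. Hence $\m=\m'$, and the boxes are equal.
\end{proof}

Let $X$ be the simplex on $G(\wI)$, each face being labeled by the least common
multiple of its vertices. Consider acyclic matchings $A$ of the nonempty faces
of $X$ in which matched faces have the same label. We quote two results of
\cite{BW}.
\begin{itemize}
\item[(1)] For each $A$ there is a labeled CW complex $X_A$ whose cells
correspond to the unmatched faces, with the same dimensions and labels. Its
cellular chain complex, homogenized by the labels, is a free resolution $Q^A$ of
$\wI$ (\cite[\S1]{BW}). The construction is topological, and this holds with
coefficients in $\ZZ$ as well as in $\kk$.
\item[(2)] For a monomial ideal with linear quotients (a {\it shellable} ideal),
$A$ can be chosen so that $Q^A$ is minimal (\cite[\S4]{BW}).
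\end{itemize}
The ideal $\wI$ has linear quotients in the dictionary order. Indeed, for
$(i,j)\in W(\m)$, the earlier generator $\wm_{\ang i}$ divides $x_{i,j}\wm$.
Conversely, by the end of the proof of Theorem~\ref{main}, every generator
earlier than $\wm$ is divisible by such a variable $x_{i,j}$, which does not
divide $\wm$. So (2) applies.

\begin{thm}\label{morse}
Let $A$ be any matching as above such that $Q^A$ is minimal. Then the cells of
$X_A$ can be oriented so that $Q^A$ coincides with $P=\wP_{\ge1}$, the element
$e(F,\m)$ corresponding to the $(\#F)$-dimensional cell labeled $x(F,\m)$. In
particular, $X_A$ supports $\wP_{\ge1}$ and its specializations in
Corollary~\ref{special}.
\end{thm}

\begin{proof}
By the uniqueness of minimal resolutions, the bases of $Q^A_q$ and $P_q$ have
the same multidegrees. Now work over $\ZZ[x_{i,j}]$, where \S3 applies word for
word. Choose multigraded chain maps $f:Q^A\to P$ and $f':P\to Q^A$ lifting the
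identity of $\wI$. By Lemma~\ref{rigid}, their matrices are diagonal with
integer entries. The map $ff'-1$ is null-homotopic on $P$, so its entries lie in
the ideal generated by the variables. Hence $ff'=1$, and the diagonal entries of
$f$ are $\pm1$. On the vertices they equal $1$, since $f$ lifts the identity.
Reversing the cells on which the entry is $-1$ gives the assertion.
\end{proof}

\begin{rem}
For the particular matching and orientations of \cite[\S5]{OY}, no reversal is
needed, and we recover \cite[Theorem~5.13]{OY} with its signs. In that matching,
two matched faces have the same last vertex in the dictionary order. The
unmatched faces are
$\sigma=\{\wm_{\ang{i_1}},\ldots,\wm_{\ang{i_q}},\wm\}$, with label $x(F,\m)$,
and deleting the $r$-th vertex has sign $(-1)^r$. The facets of $\sigma$
containing $\wm$ are unmatched, and a gradient path from the remaining facet
never reaches a face containing $\wm$. So the cell of $(F_1,\m)$ occurs in the
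boundary of the cell of $(F,\m)$ with coefficient $-x_{i_1,j_1}$, as in
\eqref{diff}. Thus $f$ has the same entry on both cells, and by induction on
$\#F$ all its diagonal entries are $1$.
\end{rem}

\section{Final Remarks}

Okazaki and Yanagawa proved in \cite{OY2} that $\wP_{\ge1}$ is even supported by
a {\it regular} CW complex. We neither use nor reprove this. However, the map
$\pi$ shows why cells other than products of simplices occur.

\begin{exmp}
For $I=(x_1^2,x_1x_2^2,x_1x_2x_3,x_1x_2x_4,x_1x_3^2,x_1x_3x_4)$, a square
pyramid appears in \cite[Example~6.2]{OY}. The corresponding box
$\{1\}\otimes\{1,2,3\}\otimes\{3,4\}$ is a triangular prism. Since $x_1^2\in I$,
the map $\pi$ contracts its edge $\{1\}\otimes\{1\}\otimes\{3,4\}$ to the vertex
$\{1\}\otimes\{1\}$, which is the apex of the pyramid.
\end{exmp}

\end{document}
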